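\documentclass[aps,prd,twocolumn,eqsecnum,amsmath]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\result}[2]{\par\smallskip\noindent{\bf Result #1.} {\it #2}\par\smallskip}

\begin{document}

\title{Exact criteria for the final fate of null dust collapse in Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the collapse of a null dust fluid with an arbitrary mass function $m(v)$ in $n$-dimensional Lovelock gravity of any order $N$.
For $n>2N+1$, we obtain a necessary and sufficient condition for the singularity of the spherically symmetric solution to be locally naked.
Away from the threshold, it reduces to the size of the best constant in a Hardy-type inequality.
A naked singularity forms for every amplitude of the pulse if and only if $m=o(v^{n-1-2N})$, and the critical growth rate is found together with its sharp logarithmic correction.
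We also obtain a necessary and sufficient condition for global nakedness in general relativity, in pure Lovelock gravity, and in Gauss-Bonnet gravity with $n\ge6$.
For $n=2N+1$, we show that the timelike naked singularity is never followed by a null naked portion.
A non-spherical exact solution, in general without Killing vectors, is constructed and shown to have the same local threshold.
Contrary to the accepted picture, the Lovelock terms do not make the spherical naked singularity weak for $n>2N+1$: it is strong in Tipler's sense along every outgoing radial null geodesic that leaves it, except possibly the first.
\end{abstract}

\maketitle

\section{Introduction}
Whether gravitational collapse ends in a black hole or in a visible singularity is a basic open question of classical gravity.
Singularities form under general conditions~\cite{he}, and Penrose's {\em cosmic censorship hypothesis} (CCH) proposes that, generically, they are seen neither from infinity (the weak version) nor by any observer (the strong version)~\cite{penrose}.

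The collapse of a null dust fluid is the simplest exact model in which CCH can be tested.
In four-dimensional general relativity, a mass growing linearly in the advanced time, $M=M_0v$, gives a naked singularity for $M_0\le1/16$~\cite{kuroda,jd}, and there are analogous results in higher dimensions~\cite{gd}.
The most complete treatment of a general mass function known to us is that of Wheeler~\cite{wheeler}, in four dimensions.
He gave sufficient conditions for local nakedness and for censorship in terms of $dM/dv$.
He also proved that the singularity is globally naked if $\sup M/v<1/16$, that it is not if $M/v$ reaches $1/4$, and that the range of $M/v$ alone cannot decide the cases in between.

Near a singularity, higher-curvature corrections are expected to matter.
Lovelock gravity~\cite{lovelock} collects those that keep the field equations of second order.
Maeda~\cite{maeda} studied its quadratic case, Gauss-Bonnet gravity, with the mass function $m=m_0v^{n-3}$.
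He found that a naked singularity forms for every $m_0$, that it is timelike for $n=5$ and null for $n\ge6$, and that it is weaker than in general relativity.
Power-law mass functions were then studied in dimensionally continued~\cite{nm}, third-order~\cite{df}, and pure Lovelock gravity~\cite{dgj}; see also~\cite{rbd,bmg}.
Dehghani and Farhangkhah~\cite{df} conjectured that, for any order $N$, the naked singularity is massive for $n=2N+1$ and massless otherwise, and that higher Lovelock terms weaken it.
For timelike dust, local visibility at arbitrary order has recently been analyzed by expansion around the center~\cite{ggk}.

The analyses in~\cite{maeda,nm,df,dgj} assume spherical symmetry and a power-law mass function, and they evaluate the strength only along geodesics that leave the singularity with a finite slope.
In this paper we remove these restrictions.
We obtain conditions for nakedness that are both necessary and sufficient for an arbitrary mass function.
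To our knowledge, such conditions are new even for the four-dimensional Vaidya solution.
We also determine the strength along all outgoing radial null geodesics, which changes the earlier conclusion, and we extend the local threshold to a non-spherical solution.

The plan of the paper is the following.
Section~II presents the model and the solution.
Section~III derives the conditions for local and global nakedness, and Section~IV treats the curvature strength.
Section~V contains our conclusions, and three appendices supply the longer calculations.
The signature is $(-,+,\cdots,+)$ and the speed of light is one.
A dot and a prime stand for derivatives with respect to $v$ and $r$, respectively.

\section{Model and solution}
We consider the action
\begin{gather}
S=\frac{1}{2\kappa_n^2}\int d^nx\sqrt{-g}\sum_{k=0}^N\alpha_kL_k+S_{\rm matter},\\
L_k=\frac{1}{2^k}\delta^{\mu_1\nu_1\cdots\mu_k\nu_k}_{\rho_1\sigma_1\cdots\rho_k\sigma_k}
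R^{\rho_1\sigma_1}{}_{\mu_1\nu_1}\cdots R^{\rho_k\sigma_k}{}_{\mu_k\nu_k},
\end{gather}
with $n\ge4$, $1\le N\le(n-1)/2$, and $\alpha_0=-2\Lambda$.
The matter is a null dust fluid, $T_{\mu\nu}=\rho\,\partial_\mu v\,\partial_\nu v$.
We define
\begin{equation}
W(\psi)\equiv\sum_{k=0}^N\ta_k\psi^k,\qquad
\ta_k\equiv\frac{(n-3)!}{(n-1-2k)!}\,\alpha_k .
\end{equation}
Our only assumption on the theory is that $\ta_N>0$ and that $W$ has a real zero $\psi_0$ with $W_\psi\equiv dW/d\psi>0$ for all $\psi>\psi_0$.
It holds whenever $\Lambda=0$ and the couplings are non-negative, and it also holds in dimensionally continued gravity.
We call the theory pure if $W=\ta_N\psi^N$.
General relativity with $\Lambda=0$ is the pure theory with $N=1$.

The spherically symmetric solution is known~\cite{maeda,kobayashi,cai}.
For any function $m(v)$, the metric
\begin{gather}
ds^2=-fdv^2+2dvdr+r^2d\Omega_{n-2}^2,\label{sph}\\
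f=1-r^2\psi,\qquad W(\psi)=\frac{m(v)}{r^{n-1}},\label{feq}
\end{gather}
solves the field equations with $\rho=(n-2)\dot m/(2\kappa_n^2r^{n-2})$.
We take the branch $\psi\ge\psi_0$.

This solution has a non-spherical generalization.
Let $u(v)$ be a smooth future-directed unit timelike vector in $n$-dimensional Minkowski space, and let $a(v)\equiv|\dot u|$ be bounded.
For a point $\xi$ of the unit $(n-2)$-sphere, put $P\equiv u^0-\vec u\cdot\xi$ and $b\equiv\dot P/P$.
We show in Appendix~\ref{app:curv} that
\begin{equation}
ds^2=-Hdv^2+2dvdr+\frac{r^2}{P^2}d\Omega_{n-2}^2,\quad H\equiv f+2rb,
\label{gen}
\end{equation}
with the same $f$, is an exact solution with
\begin{equation}
\rho=\frac{n-2}{2\kappa_n^2r^{n-2}}\left[\dot m-(n-1)mb\right].
\label{rho}
\end{equation}
For $N=1$ it is the time reverse of Kinnersley's photon rocket~\cite{kinnersley} and of its higher-dimensional version~\cite{podolsky}.
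We are not aware of an earlier derivation for $N\ge2$.
Since $b$ ranges over $[-a,a]$ on the sphere, $\rho\ge0$ is equivalent to $\dot m\ge(n-1)ma$, which we assume.
Constant $u$ gives back Eq.~(\ref{sph}), while a generic $u(v)$ leaves no Killing vector.
The Kretschmann invariant is
\begin{equation}
K=(f'')^2+\frac{2(n-2)}{r^2}(f')^2+2(n-2)(n-3)\psi^2.
\label{K}
\end{equation}

The mass function is continuous and non-decreasing.
It vanishes for $v\le0$, and it is positive and piecewise $C^1$ for $v>0$.
The spacetime therefore has constant curvature for $v<0$, and $r=0$ is a curvature singularity for $v>0$.

We shall need the behavior of $f$ at small $r$.
Let
\begin{gather}
s\equiv n-1-2N,\qquad\beta\equiv s/N,\nonumber\\
A(v)\equiv(m/\ta_N)^{1/N},\qquad z\equiv A\,r^{-\beta}.
\end{gather}
The functions $(W/\ta_N)^{1/N}-\psi$ and $Q(\psi)\equiv W/W_\psi-\psi/N$ are continuous on $[\psi_0,\infty)$ and have finite limits at infinity, so they are bounded.
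Since $Q$ is rational, $Q_\psi W/W_\psi$ is bounded too.
Equation~(\ref{feq}) gives $r\psi'=-(n-1)W/W_\psi$, and hence
\begin{align}
f&=1-z+O(r^2),\label{est1}\\
f'&=\beta r\psi+(n-1)rQ=\beta z/r+O(r).\label{est2}
\end{align}
It follows that
\begin{equation}
H=1-z+O(r),\qquad H'=\beta z/r+O(1).\label{estH}
\end{equation}
All of these error terms are uniform in $v$ and $\xi$.

\section{Naked singularity formation}
We say that a future-directed causal curve {\em emanates} from the singularity at $v_0\ge0$ if $(v,r)\to(v_0,0)$ at its past end.
The singularity is {\em locally naked} if such a curve exists, and {\em censored} otherwise.
It is {\em globally naked} if such a curve also reaches $r=\infty$.

Along any causal curve of the metric (\ref{gen}), $v$ is non-decreasing and
\begin{equation}
2\dot r\le H.\label{causal}
\end{equation}
On a piece with constant $v$ the radius decreases, which only strengthens the inequalities below.
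We call a solution of $2\dot r=H$ at fixed $\xi$ a {\em ray}.
Rays are null curves, and in spherical symmetry they are the outgoing radial null geodesics.

First we treat the critical dimension, $s=0$.
\result{1}{Let $n=2N+1$. If $m(v_0)<\ta_N$, exactly one ray emanates from the singularity at $v_0$ in each direction $\xi$. If $m(v_0)\ge\ta_N$, no causal curve emanates from it.}
\noindent
Indeed, by Eq.~(\ref{estH}) with $\beta=0$, $H$ extends continuously to $r=0$ with the value $1-A(v)$, and it is Lipschitz in $r$.
If $A(v_0)<1$, the unique solution with $r(v_0)=0$ has a positive slope.
If $A(v_0)\ge1$, then $A\ge1$ at all later times.
Equation~(\ref{causal}) then gives $\dot r\le{\rm const}\times r$, and Gronwall's inequality forces $r\equiv0$.

The naked part of the singularity is thus exactly the timelike segment with $m<\ta_N$.
Whether an ingoing-null naked portion is attached at $m=\ta_N$ was left undecided in~\cite{maeda,nm}; Result~1 shows that there is none.

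For the rest of this section we assume $s\ge1$.
Then $H\to-\infty$ as $r\to0$, uniformly on compact intervals of $v>0$.
Hence no causal curve emanates from $v_0>0$, and a ray followed to the past cannot reach $r=0$ at positive $v$.
Only the massless point $v=r=0$ can be naked, and a curve emanating from it obeys $r\le v/2+O(v^2)$.

We call a positive function $\bar r(v)$ on $(0,T]$ a {\em barrier} if $\bar r\to0$ as $v\to0$ and $2\dot{\bar r}\le H(v,\bar r,\xi)$ for a fixed $\xi$.
By the comparison theorem for ordinary differential equations, a ray that starts on or below a barrier stays on or below it in the past, and so it emanates from the singularity.
In spherical symmetry, every emanating causal curve defines a barrier.
A naked singularity then always emits a one-parameter family of rays, and so it is ingoing null.
Together with Result~1, this establishes the first conjecture of~\cite{df} for all orders and all mass functions.

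Next we derive an exact criterion in spherical symmetry.
The idea is to write a concave function as the minimum of its tangents, as in the method of quasilinearization~\cite{kalaba}.
For a constant $\gamma\ge0$, Eq.~(\ref{causal}) reads
\begin{equation}
\frac{d}{dv}r^{1+\gamma}\le\frac{1+\gamma}{2}\,r^\gamma f.
\label{power}
\end{equation}
The derivative of the right-hand side with respect to $r^{1+\gamma}$ is
\begin{equation}
p_\gamma(v,r)\equiv\frac12\left(f'+\frac{\gamma f}{r}\right).
\end{equation}
Suppose that $p_\gamma$ is non-increasing in $r$ on an interval, and let $R(v)$ be a continuous trial function on $[0,T]$ with values in that interval.
For a causal curve in the same interval, we bound the right-hand side of Eq.~(\ref{power}) by its tangent at $r=R$:
\begin{equation}
\frac{d}{dv}r^{1+\gamma}\le p_\gamma\,r^{1+\gamma}+\frac12R^\gamma(f-Rf').
\end{equation}
Here and in the next two equations, $f$, $f'$, and $p_\gamma$ are evaluated at $(v,R(v))$.
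Integration gives
\begin{equation}
r(T)^{1+\gamma}-r(0)^{1+\gamma}e^{\int_0^Tp_\gamma dv}\le J_\gamma[R;T],
\label{key}
\end{equation}
where
\begin{equation}
J_\gamma[R;T]\equiv\frac12\int_0^TR^\gamma(f-Rf')\,e^{\int_v^Tp_\gamma d\bar v}\,dv.
\label{J}
\end{equation}
Equality holds in Eq.~(\ref{key}) when $r=R$ is a ray.

For $\gamma=\beta$, Eq.~(\ref{est2}) shows that the term $\beta r\psi$ cancels:
\begin{align}
2p_\beta&=\frac{\beta}{r}+(n-1)rQ,\\
2p_\beta'&=-\frac{\beta}{r^2}+(n-1)\left[Q-(n-1)\frac{Q_\psi W}{W_\psi}\right].
\end{align}
The square bracket is bounded.
So there is a radius $r_1$, depending only on the theory, such that $p_\beta>0$ and $p_\beta'<0$ for $r<r_1$.

\result{2}{In the spacetime (\ref{sph}) with $s\ge1$, the singularity is locally naked if and only if, for all sufficiently small $T$,
\begin{equation}
J_\beta[R;T]\ge0\label{exact}
\end{equation}
for every continuous $R:[0,T]\to(0,r_1)$.
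If it is censored, this condition fails for every sufficiently small $T$.}
\noindent
If a causal curve emanates from the singularity, Eq.~(\ref{key}) with $r(0)=0$ gives Eq.~(\ref{exact}).
Suppose instead that the singularity is censored.
Since $f$ is bounded for $r_1/2\le r\le r_1$ and $v\le1$, we may take $T$ so small that rays starting below $r_1/2$ at $v\le T$ stay below $r_1$ when followed back to $v=0$.
Choose $\epsilon<\min(T/4,r_1/2)$ such that $f\le-1$ on $[T/2,T]\times(0,\epsilon]$.
By censorship, the ray through $(v,r)=(T/2,\epsilon)$ arrives at $v=0$ with some radius $r_0>0$.
Now let $R$ be the ray through $(T,\delta)$, with $\delta<\min(\epsilon,r_0)$.
Our choice of $\epsilon$ ensures $R(T/2)\ge\epsilon$, and hence $R(0)\ge r_0$.
The equality case of Eq.~(\ref{key}) and $p_\beta>0$ then give $J_\beta\le\delta^{1+\beta}-r_0^{1+\beta}<0$.
This completes the proof.

The criterion becomes simple for
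\begin{equation}
f_h\equiv1-hA(v)r^{-\beta},\qquad h>0,\label{model}
\end{equation}
which is the solution of the pure theory with mass function $h^Nm$.
Here $p_\beta=\beta/(2r)$, so no upper bound on $R$ is needed.
Put $\phi\equiv\exp\int_v^Tp_\beta d\bar v$, so that $R=\beta\phi/(2|\dot\phi|)$.
Then
\begin{equation}
2J_\beta=\int_0^T\left[R^\beta-(1+\beta)hA\right]\phi\,dv.
\end{equation}
Equation~(\ref{exact}) is therefore a Hardy-type inequality.
It states that $h\,\CC_T\le1$, where
\begin{equation}
\CC_T\equiv(1+\beta)\left(\frac2\beta\right)^{\beta}\sup_\phi
\frac{\int_0^TA\,\phi\,dv}{\int_0^T\phi^{1+\beta}|\dot\phi|^{-\beta}dv}
\label{hardy}
\end{equation}
and the supremum is over positive $C^1$ functions on $[0,T]$ with $\dot\phi<0$.
By Result~2, for each $h$ either $h\,\CC_T\le1$ for all small $T$ or $h\,\CC_T>1$ for all small $T$.
Hence the limit
\begin{equation}
\CC[m]\equiv\lim_{T\to0}\CC_T\in[0,\infty]
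\end{equation}
exists.
The model (\ref{model}) is locally naked for $h\,\CC<1$ and censored for $h\,\CC>1$.
The same number governs every theory, with or without spherical symmetry.

\result{3}{In the spacetime (\ref{gen}) with $s\ge1$, the singularity is locally naked if $\CC[m]<1$ and censored if $\CC[m]>1$.}
\noindent
To see this, fix $0<\epsilon<1$.
By Eq.~(\ref{estH}), an emanating causal curve obeys $2\dot r\le1+\epsilon-z$ near $v=0$.
Then $r/(1+\epsilon)$ is a barrier for $f_h$ with $h=(1+\epsilon)^{-1-\beta}$, and letting $\epsilon\to0$ gives $\CC\le1$.
Conversely, if $\CC<1$, choose $\epsilon$ so that $h=(1-\epsilon)^{-1-\beta}$ satisfies $h\,\CC<1$.
Take an emanating ray of $f_h$ and multiply it by $1-\epsilon$.
The resulting function obeys $2\dot{\bar r}=1-\epsilon-A\bar r^{-\beta}$, so near $v=0$ it is a barrier for $H$ in every direction $\xi$.

A family $m=m_0\hat m(v)$ thus has a single critical amplitude, $m_0=\CC[\hat m]^{-N}$.
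This amplitude does not depend on $\Lambda$, on the lower-order couplings, or on $u(v)$.

To evaluate $\CC$, we introduce
\begin{equation}
\mu(v)\equiv\frac{m(v)}{\ta_Nv^s},\qquad
\mu_{\rm c}\equiv\frac{N^N(s/2)^s}{(N+s)^{N+s}},
\end{equation}
and the average
\begin{equation}
\sigma(v)\equiv\frac{1+\beta}{v^{1+\beta}}\int_0^v
\left(\frac{\mu(\bar v)}{\mu_{\rm c}}\right)^{1/N}\bar v^\beta d\bar v.
\end{equation}
The following tests are analogous to those of Hille~\cite{hille} for the oscillation of linear equations.
All limits refer to $v\to0$, and the proofs are in Appendix~\ref{app:tests}.

\result{4}{For $s\ge1$,
\begin{gather}
\liminf\sigma\le\CC\le\limsup\sigma,\label{avg}\\
2^s\limsup\mu\le\CC^N\le\limsup\mu/\mu_{\rm c}.\label{pointwise}
\end{gather}
Furthermore, let $\Delta\equiv(\mu/\mu_{\rm c}-1)\ln^2v$ and
\begin{equation}
\Delta_{\rm c}\equiv\frac{Ns}{2(N+s)}.\label{deltac}
\end{equation}
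The singularity of the spacetime (\ref{gen}) is locally naked if $\limsup\Delta<\Delta_{\rm c}$ and censored if $\liminf\Delta>\Delta_{\rm c}$.}

By Eq.~(\ref{pointwise}), a naked singularity forms for every amplitude if and only if $m=o(v^s)$.
It forms for no amplitude if and only if $m/v^s$ is unbounded near $v=0$.
If $m=m_0v^s+O(v^{s+\epsilon})$ with $\epsilon>0$, the singularity is locally naked if and only if
\begin{equation}
m_0\le\ta_N\mu_{\rm c}.\label{crit}
\end{equation}
In Gauss-Bonnet gravity $s=n-5$.
The inevitability found in~\cite{maeda} for $m\propto v^{n-3}$ therefore holds for all $m=o(v^{n-5})$, and for no other profile.
For example, for $n=6$ and $m=m_0v$ the condition is $m_0\le2\ta_2/27$.

We now turn to global nakedness.
Let $\Lambda=0$ and $\ta_k\ge0$, and let $m$ be constant for $v\ge v_{\rm f}$.
The spacetime is then static and spherically symmetric for $v>v_{\rm f}$.
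We define
\begin{equation}
M(r,y)\equiv\sum_{k=1}^N\ta_kr^{n-1-2k}y^k,
\end{equation}
so that Eq.~(\ref{feq}) reads $m=M(r,1-f)$.
The final horizon radius $r_{\rm h}$ is the unique root of $M(r_{\rm h},1)=m(v_{\rm f})$.
A signal can escape from $(v_{\rm f},r)$ if and only if $r>r_{\rm h}$.

\result{5}{Suppose that $f''\le0$ everywhere.
This holds in the pure theories with $s\ge1$, including general relativity, and in Gauss-Bonnet gravity with $n\ge6$.
Then the singularity of the spacetime (\ref{sph}) is globally naked if and only if
\begin{equation}
\inf_RJ_0[R;v_{\rm f}]>r_{\rm h},\label{global}
\end{equation}
where $R$ runs over the positive continuous functions on $[0,v_{\rm f}]$.}
\noindent
The inequality $f''\le0$ is immediate in the pure theories, and it is verified for Gauss-Bonnet gravity in Appendix~\ref{app:tests}.
It makes Eq.~(\ref{key}) valid with $\gamma=0$ at all radii.
If an emanating curve escapes, then $J_0\ge r(v_{\rm f})>r_{\rm h}$ for every $R$.
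Conversely, assume Eq.~(\ref{global}) and choose $r_*$ strictly between its two sides.
The ray through $(v_{\rm f},r_*)$ escapes.
It stays bounded in the past, because $f>0$ for $r>r_{\rm h}$.
If it reached $v=0$ at a positive radius, it would be a trial function with $J_0<r_*$, which is impossible.
Hence it emanates from the singularity.

There are also two elementary tests that do not require $f''\le0$.
The singularity of the spacetime (\ref{gen}) is globally naked if, for some constant $x>0$ and all $0<v\le v_{\rm f}$,
\begin{equation}
y\equiv1-2x(1+va)>0,\qquad m(v)\le M(xv,y).\label{suff}
\end{equation}
In fact, on the line $r=xv$ we then have $H\ge f-2ra\ge2x$, so the line is a barrier, and it ends at a point with $f>0$.
In particular, there are globally naked solutions with no Killing vector.
In the other direction, global nakedness in spherical symmetry requires
\begin{equation}
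m(v)<M(v/2,1)\quad\text{for all }v>0.\label{nec}
\end{equation}
This is because an emanating curve has $r<v/2$, and a curve that enters the region $f\le0$ can never escape.

Finally, we compare with general relativity, where $N=1$, $s=n-3$, and $\ta_1=1$.
Equation~(\ref{crit}) becomes
\begin{equation}
m_0\le\frac{(n-3)^{n-3}}{2^{n-3}(n-2)^{n-2}}.
\end{equation}
This condition was shown to be sufficient in~\cite{gd,maeda}, and we see that it is also necessary.
The same applies to the corresponding condition in dimensionally continued gravity~\cite{nm}.
For $n=4$ and $m=2M$, Eqs.~(\ref{suff}) and (\ref{nec}) reduce to Wheeler's bounds $1/16$ and $1/4$~\cite{wheeler}, and Eq.~(\ref{global}) decides every case between them.
Result~4 also shows that the familiar local criterion $\dot M(0)\le1/16$ needs extra regularity at equality.
For $M=(v/16)(1+\Delta/\ln^2v)$ with constant $\Delta$, the singularity is naked if $\Delta<1/4$ and censored if $\Delta>1/4$, although $\dot M(0)=1/16$ in both cases.

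\section{Curvature strength of a naked singularity}
We now ask how strong the naked singularity is.
Until stated otherwise, the spacetime is spherically symmetric and locally naked, and $s\ge1$.
The emanating rays are ordered and obey $r\le v$ near $v=0$.
Their supremum is a monotone limit of rays, so it is again an emanating ray.
We call it the {\em first ray}; it generates the Cauchy horizon.

Let $\lambda$ be an affine parameter on an emanating ray, and let $k^\mu\equiv dx^\mu/d\lambda$ and $G\equiv1/k^v$.
The geodesic equation gives
\begin{equation}
\dot G=\frac{f'}{2}G,\qquad k^r=\frac{f}{2G},\qquad
\frac{dk^r}{d\lambda}=\frac{\dot f}{2G^2}\le0.\label{geo}
\end{equation}
By Eq.~(\ref{est2}), $G$ has a finite limit as $v\to0$.
The singularity is therefore at a finite affine distance, and we put $\lambda=0$ there.
The limit of $G$ is zero if and only if
\begin{equation}
I\equiv\int_0\frac{z}{r}\,dv
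\end{equation}
diverges at its lower limit.
Since $k^r$ is non-increasing, it has a limit $k^r_0\in(0,\infty]$ as $\lambda\to0$.

We use Tipler's definition of strength~\cite{tipler,ck}, which makes sense in any dimension.
Take $n-2$ independent transverse Jacobi fields that vanish at a point $\lambda_1>0$.
The singularity is {\em strong} along the geodesic if the volume that they span tends to zero as $\lambda\to0$, for every such choice.
As in~\cite{nolan}, the Jacobi equation can be solved by symmetry.
Each transverse component $Z$ in a parallel frame obeys $r\,d^2Z/d\lambda^2=Z\,d^2r/d\lambda^2$.
The solution that vanishes at $\lambda_1$ is proportional to
\begin{equation}
Z=r(\lambda)\int_\lambda^{\lambda_1}\frac{d\bar\lambda}{r(\bar\lambda)^2},
\end{equation}
and l'H\^opital's rule gives $Z\to1/k^r_0$.
Thus the singularity is strong along the ray if and only if $k^r_0=\infty$.

\result{6}{In the spacetime (\ref{sph}) with $s\ge1$, a naked singularity is strong along every emanating ray other than the first, whatever the mass function.
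Along the first ray it is strong if and only if
\begin{equation}
\int_0\mu(v)^{1/N}\frac{dv}{v}=\infty.\label{first}
\end{equation}}

We first show that $k^r_0=\infty$ if and only if $I=\infty$.
If $I$ is finite, $G$ has a positive limit and $f$ is bounded above, so $k^r_0$ is finite.
Suppose that $I=\infty$ but $k^r_0$ is finite.
Then $f=2Gk^r\to0$, so $z\to1$.
Moreover $r\le k^r_0\lambda$.
Near $\lambda=0$, Eqs.~(\ref{geo}) and (\ref{est2}) therefore give
\begin{equation}
\frac{dG}{d\lambda}=\frac{f'}{2}\ge\frac{\beta}{4r}\ge\frac{\beta}{4k^r_0\lambda}.
\end{equation}
The last expression is not integrable at $\lambda=0$, which contradicts the boundedness of $G$.

Next, let $r_-<r_+$ be two emanating rays, and put $\delta\equiv r_+-r_-$.
Since $z/r$ decreases with $r$, Eq.~(\ref{est2}) gives
\begin{equation}
2\dot\delta\le\left(\beta\,\frac{z}{r}\Big|_{r=r_-}+{\rm const}\right)\delta.\label{gron}
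\end{equation}
If $I$ were finite on $r_-$, Gronwall's inequality and $\delta(0)=0$ would give $\delta\equiv0$.
Hence $I=\infty$ on every ray except possibly the first.

It remains to consider the first ray.
The integral in Eq.~(\ref{first}) equals $\int_0Av^{-1-\beta}dv$.
If it diverges, so does $I$, because $r\le v$.
If it converges, the monotonicity of $A$ implies $Av^{-\beta}\to0$.
Then $\bar r=v/4$ is a barrier near $v=0$, the first ray obeys $r\ge v/4$, and $I$ is finite.
This proves Result~6.

When the singularity is globally naked, an open interval of emanating rays escapes, so strong rays reach infinity.
The argument based on Eq.~(\ref{gron}) also applies to the non-spherical solution at fixed $\xi$, with Eq.~(\ref{estH}) in place of Eq.~(\ref{est2}).
Since $I=\infty$ makes $\psi=z/r^2+O(1)$ unbounded, $K$ is unbounded along every emanating ray but the first in that case too.
For $s=0$, on the other hand, $G$ and $f$ have positive limits on the rays of Result~1 in spherical symmetry, and the singularity is not strong along them.

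Result~6 explains the earlier findings.
For $m=m_0v^q$ with $q>s$, the integral (\ref{first}) converges.
The ray $v\simeq2r$ examined in~\cite{maeda,nm,df} is the first ray, and it is the only one along which the singularity is weak.
On all the other rays, as shown in Appendix~\ref{app:power},
\begin{equation}
R_{\mu\nu}k^\mu k^\nu\simeq\frac{(n-2)\,q}{q-s}\,\frac{1}{\lambda^2|\ln\lambda|}.\label{ricci}
\end{equation}
For the Gauss-Bonnet model of~\cite{maeda} with $n\ge6$, the coefficient is $(n-2)(n-3)/2$.
The usual sufficient test $\lim\lambda^2R_{\mu\nu}k^\mu k^\nu>0$ misses this behavior by a logarithm, although the volume is crushed to zero.

In four-dimensional general relativity, Joshi and Dwivedi~\cite{jd} noticed that the curvature diverges along the later rays for power-law mass functions.
Wheeler~\cite{wheeler} proved for a general mass function that $K$ diverges along all rays but at most one.
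Result~6 shows that the singularity is strong in Tipler's sense there as well.

\section{Discussion and conclusions}
We have determined the final fate of null dust collapse in Lovelock gravity for an arbitrary mass function.
For $n=2N+1$, the singularity is naked exactly while $m<\ta_N$.
For $n>2N+1$, local nakedness in spherical symmetry is equivalent to Eq.~(\ref{exact}).
The threshold is $\CC[m]=1$, and it is unchanged by the non-spherical deformation (\ref{gen}).
Global nakedness is equivalent to Eq.~(\ref{global}) in general relativity, in the pure theories with $s\ge1$, and in Gauss-Bonnet gravity with $n\ge6$.

The effect of the highest Lovelock term on visibility is to lower the critical exponent from $n-3$ to $n-1-2N$.
It has been suggested that this loss for CCH is compensated by a weaker singularity~\cite{maeda,df}.
For $n>2N+1$, the weakening affects a single outgoing radial null geodesic in each direction.
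The singularity is strong along all the others, so a version of CCH that tolerates only weak singularities is violated by these solutions.

Some questions remain.
For general couplings, $f$ need not be concave, and our global conditions (\ref{suff}) and (\ref{nec}) then leave a gap.
Without spherical symmetry, the borderline $\CC=1$ is settled only where the logarithmic test applies.
Our result on strength concerns radial null geodesics.
Finally, the solution (\ref{gen}) is a special family in which the fluid still focuses on a single line.
It shows that symmetry is not needed for a naked singularity, but it does not prove stability against general perturbations.

\appendix

\section{curvature of the non-spherical solution}
\label{app:curv}
In this appendix, we show that {\it the metric (\ref{gen}) solves the field equations with the energy density (\ref{rho})}.

We start in Minkowski space.
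Let $X_0(v)$ be a world line with velocity $u$, and put $\ell\equiv(1,\xi)/P$.
Then $\ell$ is null, $u\cdot\ell=-1$, and $b=-\ell\cdot\dot u$.
Since $\ell-u$ runs over the unit vectors orthogonal to $u$, $b$ ranges over $[-a,a]$.
Introduce coordinates by $X=X_0(v)-r\ell$.
Take the frame $E_+\equiv u-\ell/2$, $E_-\equiv-\ell$, and orthonormal vectors $E_i$ orthogonal to both, so that $E_+\cdot E_-=1$.
Differentiation gives
\begin{align}
dE_-&=e^iE_i-b\,dv\,E_-,\nonumber\\
dE_+&=b\,dv\,E_++(a_idv+e^i/2)E_i,\\
dX&=dv\,E_++[dr-(\tfrac12+rb)dv]E_-+re^iE_i,\nonumber
\end{align}
where $a_i\equiv\dot u\cdot E_i$, and the first line defines one-forms $e^i$ with $e^ie^i=P^{-2}d\Omega_{n-2}^2$.
Thus Eq.~(\ref{gen}) with $f=1$ is flat, and its connection forms can be read off from $dE_\pm$.

For general $f=1-y(v,r)$, we use the coframe
\begin{equation}
\theta^+=dv,\quad\theta^-=dr-\tfrac12Hdv,\quad\theta^i=re^i,
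\end{equation}
in which $ds^2=2\theta^+\theta^-+\theta^i\theta^i$.
The connection forms are
\begin{gather}
\omega^+{}_+=-\omega^-{}_-=(b-y'/2)dv,\nonumber\\
\omega^i{}_-=-\omega^+{}_i=e^i,\\
\omega^i{}_+=-\omega^-{}_i=\tfrac12fe^i+a_idv,\nonumber
\end{gather}
and $\omega^i{}_j$ is the same as in flat space.
The torsion vanishes for $y=0$, and the terms containing $y$ cancel in pairs, so this is the Levi-Civita connection.
The vanishing of the curvature for $y=0$ gives, in particular,
\begin{equation}
de^i+\omega^i{}_j\wedge e^j=b\,e^i\wedge dv.
\end{equation}
We use this relation and $dy=y'\theta^-+(\dot y+y'H/2)\theta^+$, and we keep only the terms that contain $y$.
The curvature forms are then
\begin{align}
\Omega^+{}_+&=\tfrac12y''\,\theta^+\wedge\theta^-,\qquad
\Omega^i{}_j=\frac{y}{r^2}\,\theta^i\wedge\theta^j,\nonumber\\
\Omega^i{}_-&=\frac{y'}{2r}\,\theta^i\wedge\theta^+,\\
\Omega^i{}_+&=\frac{y'}{2r}\,\theta^i\wedge\theta^-
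+\frac{\dot y+b(ry'-2y)}{2r}\,\theta^i\wedge\theta^+.\nonumber
\end{align}
The function $b$ enters only through one combination, which by Eq.~(\ref{feq}) is
\begin{equation}
\dot y+b(ry'-2y)=r^2(\dot\psi+br\psi')=\frac{\dot m-(n-1)mb}{r^{n-3}W_\psi}.
\end{equation}
At each point, the frame components of the Riemann tensor are therefore those of the spherical solution with $\dot m$ replaced by $\dot m-(n-1)mb$.
The Lovelock field equations are algebraic in these components, and Eq.~(\ref{rho}) follows.
So does Eq.~(\ref{K}), because the last term of $\Omega^i{}_+$ does not contribute to $K$.

Now consider an interval of $v$ in which $\rho>0$.
A Killing vector preserves the null direction of the fluid, and hence the foliation by $v$.
It also preserves $\psi$, which is the sectional curvature of the spacelike planes orthogonal to that direction.
The surfaces of constant $v$ and $\psi$ are round spheres of radius $r$.
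So the Killing vector preserves $r$, then $m=r^{n-1}W(\psi)$, and then $v$.
It is thus tangent to the spheres, and the Killing equation makes it independent of $v$ and $r$.
Being an isometry of $P^{-2}d\Omega_{n-2}^2$ for every $v$, it is a Lorentz generator that annihilates every $u(v)$.
If these vectors span Minkowski space, it vanishes.

\section{explicit tests for nakedness}
\label{app:tests}
In this appendix, we prove Result~4 and the concavity used in Result~5.
The function $x^\beta(1-2x)$ attains its maximum $A_{\rm c}=\mu_{\rm c}^{1/N}$ at $x_{\rm c}\equiv\beta/[2(1+\beta)]$.
The definition of $\sigma$ reads $(1+\beta)\int_0^vA\,d\bar v=A_{\rm c}\sigma v^{1+\beta}$.

First, suppose that $h\sigma\le1$ near $v=0$, and define $\bar r$ by
\begin{equation}
2\bar r^{1+\beta}=\left(x_{\rm c}^\beta-hA_{\rm c}\sigma\right)v^{1+\beta}.
\end{equation}
Then $\bar r\ge x_{\rm c}v$, and
\begin{equation}
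2\bar r^\beta\dot{\bar r}=(x_{\rm c}v)^\beta-hA\le\bar r^\beta-hA.
\end{equation}
So $\bar r$ is a barrier for $f_h$, and $h\,\CC\le1$.
This gives the upper bound in Eq.~(\ref{avg}), which implies the upper bound in Eq.~(\ref{pointwise}).

Next, let $h\,\CC<1$, so that $f_h$ has an emanating ray.
It satisfies $r\le v/2$ and
\begin{equation}
2r^{1+\beta}=(1+\beta)\int_0^vr^\beta d\bar v-hA_{\rm c}\sigma v^{1+\beta}.
\end{equation}
With $x_*\equiv\limsup r/v$, we obtain
\begin{equation}
hA_{\rm c}\liminf\sigma\le x_*^\beta(1-2x_*)\le A_{\rm c},
\end{equation}
which gives the lower bound in Eq.~(\ref{avg}).
If $f_h\le0$ at a point $v_1$ of the ray, then $r^\beta\le hA(v_1)$ at all later times.
Since $A(0)=0$, this cannot happen for arbitrarily small $v_1$.
Hence $hA<r^\beta\le(v/2)^\beta$ near $v=0$, which gives the lower bound in Eq.~(\ref{pointwise}).

For the logarithmic test, put $t\equiv-\ln v$, $x\equiv r/v$, and $1+\eta\equiv(\mu/\mu_{\rm c})^{1/N}$.
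By Eq.~(\ref{estH}), for bounded $x$ the condition (\ref{causal}) becomes
\begin{equation}
\frac{dx}{dt}\ge g(x)+\frac{A_{\rm c}\eta}{2x^\beta}+O(e^{-t}),\label{xeq}
\end{equation}
where $g(x)\equiv x-1/2+A_{\rm c}x^{-\beta}/2$.
This function is non-negative and vanishes only at $x_{\rm c}$, where its second derivative is $\beta/(2x_{\rm c}^2)$.
Write $x=x_{\rm c}(1+w)$ and take $\eta=c/t^2$ with $c>0$.
For $w\to0$ and $t\to\infty$, Eq.~(\ref{xeq}) is
\begin{equation}
\frac{dw}{dt}\ge[1+o(1)]\left(\frac{1+\beta}{2}w^2+\frac{c}{\beta t^2}\right).\label{weq}
\end{equation}
The right-hand side of Eq.~(\ref{xeq}) increases with $\eta$, and $Nx_{\rm c}=\Delta_{\rm c}$.

If $\limsup\Delta<\Delta_{\rm c}$, then $\eta\le c/t^2$ for large $t$, with some $0<c<x_{\rm c}$.
The function $w=-1/[(1+\beta)t]$ satisfies Eq.~(\ref{weq}) for large $t$, so it defines a barrier.

If $\liminf\Delta>\Delta_{\rm c}$, then $\eta\ge c/t^2$ for large $t$, with some $c>x_{\rm c}$.
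Suppose that a causal curve emanates from the singularity.
On it, $x$ is bounded and, by Eq.~(\ref{xeq}), eventually increasing.
Its limit must be a zero of $g$, so $w\to0$ from below.
For any $\epsilon>0$ and large $t$, the positive function $Y\equiv-tw$ then obeys
\begin{align}
t\frac{dY}{dt}&\le Y-(1-\epsilon)\left(\frac{1+\beta}{2}Y^2+\frac c\beta\right)\nonumber\\
&\le\frac1\beta\left[\frac{x_{\rm c}}{1-\epsilon}-(1-\epsilon)c\right].
\end{align}
The last expression is a negative constant for small $\epsilon$.
So $Y$ becomes negative, which is a contradiction.
This completes the proof of Result~4.

Finally, consider Gauss-Bonnet gravity with $\Lambda=0$ and $\ta_1=1$.
Put $D\equiv n-1$ and $B\equiv(1+4\ta_2m/r^D)^{1/2}\ge1$.
Then $f=1-r^2(B-1)/(2\ta_2)$ and $rB'=-(D/2)(B-1/B)$.
With $\zeta\equiv1/B\in(0,1]$, we find
\begin{equation}
-8\ta_2f''=(B-1)\left\{8+D(1+\zeta)\left[D(1+\zeta^2)-6\right]\right\}.
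\end{equation}
The factor in braces is clearly positive for $D\ge6$.
For $D=5$ it equals $3-5\zeta+25\zeta^2+25\zeta^3$, which is positive because $3-5\zeta+25\zeta^2$ has no real zero.
Hence $f''\le0$ for $n\ge6$.

\section{power-law mass functions}
\label{app:power}
In this appendix, we derive Eq.~(\ref{ricci}).
Let $m=m_0v^q$ with $q>s\ge1$, and take an emanating ray other than the first, so that $I=\infty$.

We first show that $x=r/v\to0$.
For $0<\epsilon<1/2$, we have $f/2>\epsilon$ on the line $r=\epsilon v$ near $v=0$, so rays cross this line only upward.
If $x>\epsilon$ at arbitrarily small $v$, then $x>\epsilon$ at all small $v$.
This would make $I$ finite, so it is excluded.

Along the ray,
\begin{equation}
\frac{d\ln z}{d\ln v}=\frac qN-\frac{\beta}{2x}\left[1-z+O(r^2)\right].
\end{equation}
Fix $0<\epsilon<1$.
For small $v$, the right-hand side is below $-1$ where $z\le1-\epsilon$ and above $1$ where $z\ge1+\epsilon$.
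As $\ln v\to-\infty$, $z$ therefore enters the interval $[1-\epsilon,1+\epsilon]$ and stays there.
Thus $z\to1$, and $r\simeq{\rm const}\times v^{q/s}$.

Equations~(\ref{geo}), (\ref{est1}), and (\ref{est2}) now give
\begin{equation}
\frac{d(rG)}{dv}=\frac{f+rf'}{2}\,G\simeq\frac\beta2G.
\end{equation}
Since $\lambda=\int_0^vG\,d\bar v$, it follows that $\lambda\simeq2rG/\beta$.
Hence $d\ln\lambda/dv\simeq\beta/(2r)$, and integration gives
\begin{equation}
|\ln\lambda|\simeq\frac{\beta s}{2(q-s)}\,\frac vr.
\end{equation}
From Eq.~(\ref{feq}) we also have $-\dot f=r^2(W/W_\psi)\,q/v\simeq q/(Nv)$.
Therefore
\begin{equation}
R_{\mu\nu}k^\mu k^\nu=-\frac{(n-2)\dot f}{2rG^2}
\simeq\frac{2(n-2)q}{N\beta^2}\,\frac{r}{v\lambda^2}.
\end{equation}
Multiplying the last two relations and using $N\beta=s$, we obtain Eq.~(\ref{ricci}).

\begin{thebibliography}{99}
\bibitem{he} S.~W.~Hawking and G.~F.~R.~Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
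\bibitem{penrose} R.~Penrose, Riv. Nuovo Cim. {\bf 1}, 252 (1969); in {\it General Relativity: An Einstein Centenary Survey}, edited by S.~W.~Hawking and W.~Israel (Cambridge University Press, 1979).
\bibitem{kuroda} Y.~Kuroda, Prog. Theor. Phys. {\bf 72}, 63 (1984).
\bibitem{jd} P.~S.~Joshi and I.~H.~Dwivedi, J. Math. Phys. {\bf 32}, 2167 (1991); Gen. Rel. Grav. {\bf 24}, 129 (1992).
\bibitem{gd} S.~G.~Ghosh and N.~Dadhich, Phys. Rev. D {\bf 64}, 047501 (2001).
\bibitem{wheeler} J.~Wheeler, {\it Generic naked singularities in Vaidya spacetimes}, arXiv:2205.11639.
\bibitem{lovelock} D.~Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{maeda} H.~Maeda, {\it Effects of Gauss-Bonnet term on the final fate of gravitational collapse}, arXiv:gr-qc/0504028.
\bibitem{nm} M.~Nozawa and H.~Maeda, Class. Quantum Grav. {\bf 23}, 1779 (2006).
\bibitem{df} M.~H.~Dehghani and N.~Farhangkhah, {\it Asymptotically flat radiating solutions in third order Lovelock gravity}, arXiv:0806.1426.
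\bibitem{dgj} N.~Dadhich, S.~G.~Ghosh, and S.~Jhingan, {\it Gravitational collapse in pure Lovelock gravity in higher dimensions}, arXiv:1308.4312.
\bibitem{rbd} P.~Rudra, R.~Biswas, and U.~Debnath, {\it Gravitational collapse in generalized Vaidya space-time for Lovelock gravity theory}, arXiv:1101.0386.
\bibitem{bmg} B.~P.~Brassel, S.~D.~Maharaj, and R.~Goswami, Phys. Rev. D {\bf 98}, 064013 (2018).
\bibitem{ggk} A.~Ganguly, R.~Gannouji, and A.~Kumar, {\it Higher Lovelock curvature terms favor local nakedness in dust collapse}, arXiv:2606.20540.
\bibitem{kobayashi} T.~Kobayashi, Gen. Rel. Grav. {\bf 37}, 1869 (2005).
\bibitem{cai} R.-G.~Cai, L.-M.~Cao, Y.-P.~Hu, and S.~P.~Kim, Phys. Rev. D {\bf 78}, 124012 (2008).
\bibitem{kinnersley} W.~Kinnersley, Phys. Rev. {\bf 186}, 1335 (1969).
\bibitem{podolsky} M.~G\"urses and \"O.~Sar{\i}o\u{g}lu, Class. Quantum Grav. {\bf 19}, 4249 (2002); J.~Podolsk\'y, {\it Photon rockets moving arbitrarily in any dimension}, arXiv:1006.1583.
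\bibitem{kalaba} R.~Kalaba, J. Math. Mech. {\bf 8}, 519 (1959).
\bibitem{hille} E.~Hille, Trans. Amer. Math. Soc. {\bf 64}, 234 (1948).
\bibitem{tipler} F.~J.~Tipler, Phys. Lett. A {\bf 64}, 8 (1977).
\bibitem{ck} C.~J.~S.~Clarke and A.~Kr\'olak, J. Geom. Phys. {\bf 2}, 127 (1985).
\bibitem{nolan} B.~C.~Nolan, Phys. Rev. D {\bf 60}, 024014 (1999).
\end{thebibliography}

\end{document}
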